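\documentclass[envcountsame,10pt]{llncs}

\usepackage{amsmath,amssymb,times}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\rat}{\mathbb{Q}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\lab}{{\rm lab}}
\newcommand{\edg}{{\rm edg}}
\newcommand{\tp}{{\rm tp}}

\begin{document}
\title{Equivalence of Deterministic MSO Tree Transducers\\
is Decidable by Counting Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Engelfriet
and Maneth that equivalence of deterministic MSO graph-to-string or
graph-to-tree transducers on a context-free set of graphs is decidable.
\end{abstract}

Gurari showed that deterministic two-way finite state transducers can be
tested for equivalence~\cite{gur82}. Engelfriet and Maneth extended this
to deterministic transducers defined in monadic second-order logic (MSO),
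with inputs from a context-free set of graphs and with strings or trees as
outputs~\cite{engman06}. They search for an output position at which the
two transducers differ. Their argument is short, but it rests on the
closure of context-free sets of graphs under MSO transductions, on
Parikh's theorem, and on the closure of semilinear sets under
intersection. Later proofs read the output as a number or a polynomial.
They first translate the MSO transducer into a machine that assembles its
output piece by piece, which is a substantial theorem in itself. Then they
apply Hilbert's basis theorem~\cite{smk18,bps18} or, for restricted
machines, linear algebra~\cite{smk18}. For string inputs there is a
similar reduction to weighted automata~\cite{boj}; see also~\cite{ybls26}.

Here we show that neither semilinear sets nor machines are needed. In a
string, exactly $2^{i-1}$ sets of positions have $i$ as their last
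element. Hence the \emph{number of sets whose last element carries the
letter $a$}, written in binary, shows where $a$ occurs. A set of output
nodes of an MSO transducer is just a tuple of sets of input nodes. So two
transducers are equivalent if and only if certain MSO formulas have equally
many solutions on every input. A smallest input on which two such numbers
differ has bounded size, because $d+1$ vectors in $\rat^d$ are linearly
dependent. It therefore suffices to run both transducers on an explicit
finite set of inputs.

The ingredients are known. Strings are read as numbers in~\cite{smk18},
among many other places, and trees are read in pre-order
in~\cite{engman06}. Lemma~\ref{lm_back} is the usual backwards translation
of formulas~\cite{coueng12}. Lemma~\ref{lm_lin} is a Feferman--Vaught
argument, and a version of the finite rank theorem of Godlin, Kotek, and
Makowsky~\cite{gkm08,kotmak14}; on trees it reflects the fact that the
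solutions of a formula correspond to the runs of an automaton, see,
e.g.,~\cite{gln26}. The dimension argument in Lemma~\ref{lm_pump} goes
back to Sch\"utzenberger~\cite{sch61}; for trees see Seidl~\cite{sei90}.
What we have not found elsewhere is the step that joins them: the numerical
value of the output is a number of MSO definable sets, so that backwards
translation alone carries it to the input. The earlier proofs also need
backwards translation and the finite-state nature of MSO, inside the
theorems they quote. We prove both, and use no result from the literature
beyond the standard description of context-free sets of graphs.

{\bf Convention:}
Isomorphic graphs are identified. The formulas and the numbers $d$ whose
existence is asserted below can all be computed.

A graph $g$ over $(\Sigma,\Gamma)$ has a finite set $V_g$ of nodes, each
with a label from the alphabet $\Sigma$, and a set of edges
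$(u,\gamma,u')$ with $\gamma$ from the alphabet $\Gamma$.
We write MSO formulas with node-set variables only. They are built with
$\neg$, $\vee$, and $\exists$ from the atomic formulas $X\subseteq Y$,
$\lab_\sigma(X)$ (some node in $X$ has label $\sigma$), and
$\edg_\gamma(X,Y)$ (some $\gamma$-edge leads from $X$ to $Y$).
This is the usual logic: node variables $x,y,\dots$ abbreviate set
variables restricted to singletons, i.e., to sets with exactly two subsets.
For a formula $\varphi(X_1,\dots,X_k)$ let
\[
\#\varphi(g)=|\{(U_1,\dots,U_k)\mid U_1,\dots,U_k\subseteq V_g,\
g\models\varphi(U_1,\dots,U_k)\}|.
\]

A \emph{string} $a_1\cdots a_n$ is a directed path with $n$ edges, labeled
$a_1,\dots,a_n$, whose nodes have a fixed dummy label. In a \emph{tree}
over a ranked alphabet, a node whose label has rank $k$ has $k$ children,
and the edge to the $i$-th child is labeled $i$.

\begin{lemma}\label{lm_code}
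For every alphabet (ranked alphabet) $\Delta$ there are formulas
$\beta_a(X)$, $a\in\Delta$, such that a string (tree) $h$ over $\Delta$ is
determined by the numbers $\#\beta_a(h)$.
\end{lemma}
\begin{proof}
Let $x\preceq y$ say that every set that contains $x$ and is closed under
outgoing edges contains $y$. In a string, let $\leq$ be $\preceq$, and let
a node \emph{carry} the label of its outgoing edge, if it has one. In a
tree, let a node carry its own label, and let $\leq$ be the pre-order:
\[
x\leq y\ \equiv\ x\preceq y\ \vee\ \bigvee_{i<j}\exists z,x',y'\,
(\edg_i(z,x')\wedge\edg_j(z,y')\wedge x'\preceq x\wedge y'\preceq y).
\]
In both cases the nodes of $h$ are linearly ordered, say $u_1<u_2<\cdots$,
and the sequence of carried symbols determines $h$ (for a tree it is the
prefix notation). Define
\[
\beta_a(X)\ \equiv\ (\exists x\in X)\,
(x\text{ carries }a\ \wedge\ (\forall y\in X)\ y\leq x).
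\]
Exactly $2^{i-1}$ sets have maximum $u_i$, and so
\[
\#\beta_a(h)=\sum_{i\,:\,u_i\text{ carries }a}2^{i-1}.
\]
The binary digits of this number tell which $u_i$ carry $a$.
\qed
\end{proof}

A \emph{deterministic MSO graph transducer} $M$ consists of a finite set
$C$ and formulas $\varphi_\dom$, $\psi_{c,\sigma}(x)$, and
$\chi_{c,c',\gamma}(x,y)$ over the input alphabets, where $c,c'\in C$ and
$\sigma,\gamma$ range over the output node and edge labels. The graph
$M(g)$ is defined iff $g\models\varphi_\dom$. Its nodes are the pairs
$(c,u)\in C\times V_g$ such that $g\models\psi_{c,\sigma}(u)$ for exactly
one $\sigma$, which is then the label of $(c,u)$. It has a $\gamma$-edge
from node $(c,u)$ to node $(c',u')$ iff
$g\models\chi_{c,c',\gamma}(u,u')$. We call $M$ \emph{graph-to-string}
(\emph{graph-to-tree}) if all its outputs are strings (trees).

\begin{lemma}\label{lm_back}
For every deterministic MSO graph transducer $M$ and formula $\beta(X)$
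over its output alphabets there is a formula $\beta^M$ over its input
alphabets such that $\#\beta^M(g)=\#\beta(M(g))$ if $M(g)$ is defined, and
$\#\beta^M(g)=0$ otherwise.
\end{lemma}
\begin{proof}
For each variable $X$ take a tuple of variables $\bar X=(X_c)_{c\in C}$.
Let $\nu(\bar X)$ say that, for every $c\in C$ and $x\in X_c$, exactly one
$\psi_{c,\sigma}(x)$ holds. Putting $U_c=\{u\mid(c,u)\in U\}$ gives a
bijection between the sets $U$ of nodes of $M(g)$ and the tuples that
satisfy $\nu$ in $g$. Translate formulas $\alpha$ into formulas $\alpha'$
by keeping the connectives and replacing
\[
\begin{array}{l@{\quad\text{by}\quad}l}
X\subseteq Y & \bigwedge_{c}X_c\subseteq Y_c,\\[2pt]
\lab_\sigma(X) & \bigvee_{c}(\exists x\in X_c)\,\psi_{c,\sigma}(x),\\[2pt]
\edg_\gamma(X,Y) & \bigvee_{c,c'}(\exists x\in X_c)(\exists y\in Y_{c'})\,
  \chi_{c,c',\gamma}(x,y),\\[2pt]
\exists X\,\alpha & \exists\bar X\,(\nu(\bar X)\wedge\alpha').
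\end{array}
\]
By induction, sets satisfy $\alpha$ in $M(g)$ iff the corresponding tuples
satisfy $\alpha'$ in $g$. Take
$\beta^M(\bar X)\equiv\varphi_\dom\wedge\nu(\bar X)\wedge\beta'(\bar X)$.
\qed
\end{proof}

The context-free sets of graphs of~\cite{engman06} are the \emph{NR} sets,
also known as C-edNCE or VR sets. Of their effectively equivalent
definitions we use the one by graph expressions~\cite{cer93,eng97,coueng12}.
Fix alphabets $(\Sigma,\Gamma)$, where $\Sigma$ may contain auxiliary
labels (so port labels are part of the node labels). An \emph{expression}
is built from graphs, as constants, by three kinds of operations: disjoint
union, relabeling all nodes by a map $\Sigma\to\Sigma$, and adding a
$\gamma$-edge from every $\sigma$-labeled to every $\sigma'$-labeled node.
A \emph{grammar} has a start nonterminal and finitely many productions
$A\to e$, where $A$ is a nonterminal and $e$ is an expression that may have
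nonterminals as leaves. Each derivation tree yields an expression without
nonterminals, and hence a graph. The graphs so derived from the start
nonterminal form an NR set. The nodes of a derivation tree are applications
of productions, and its \emph{height} is the largest number of nodes on a
path from the root to a leaf.

A \emph{context} $K$ is an expression in which exactly one leaf is a hole.
Its value with the graph $h$ in the hole is denoted $K[h]$.

\begin{lemma}\label{lm_lin}
For every formula $\varphi$ over $(\Sigma,\Gamma)$ there are a number $d$
and a map $v$ from graphs to $\nat^d$ with the following property. For
every context $K$ there is a vector $m\in\nat^d$ such that
$\#\varphi(K[h])=m\cdot v(h)$ for all graphs $h$.
\end{lemma}
\begin{proof}
For a $k$-tuple $\bar U$ of subsets of $V_h$, let $\tp_0(h,\bar U)$ be the
set of atomic formulas in $X_1,\dots,X_k$ that $\bar U$ satisfies in $h$,
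and let
\[
\tp_{r+1}(h,\bar U)=
\bigl(\tp_0(h,\bar U),\ \{\tp_r(h,\bar U,U)\mid U\subseteq V_h\}\bigr).
\]
The \emph{type} $\tp_r(h,\bar U)$ lies in a finite set $T_{k,r}$, where
$T_{k,0}$ consists of all sets of these atomic formulas and
$T_{k,r+1}=T_{k,0}\times\mathcal{P}(T_{k+1,r})$.

Fix $K$. The node set of $K[h]$ is the disjoint union of $V_h$ and a set
$W$ that does not depend on $h$. Let the \emph{color} of a node be its
label in $h$ if it is in $V_h$, and the node itself if it is in $W$. The
operations of $K$ treat nodes of the same color alike. Precisely, by
induction on $K$: the label of a node in $K[h]$ is a fixed function of its
color, and the $\gamma$-edges of $K[h]$ are those of $h$ together with all
pairs of nodes whose colors are in a fixed relation. Here ``fixed'' means
independent of $h$.

Every $k$-tuple of node sets of $K[h]$ splits uniquely as a componentwise
union $\bar U\cup\bar Z$, with $\bar U$ in $V_h$ and $\bar Z$ in $W$. We
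claim that, for a formula $\alpha(X_1,\dots,X_k)$ of quantifier depth at
most $r$,
\begin{center}
whether $K[h]\models\alpha(\bar U\cup\bar Z)$ depends only on
$\tp_r(h,\bar U)$ and $\bar Z$.
\end{center}
The proof is by induction on $\alpha$, for all $k$ and $r$. From
$\tp_0(h,\bar U)$ and $\bar Z$ we know which inclusions hold among the sets
$U_i\cup Z_i$, which colors occur in each of them, and which of them are
joined by a $\gamma$-edge of $h$. By the previous paragraph this decides
the atomic formulas. The connectives are immediate. Finally, let
$\alpha\equiv\exists X_{k+1}\,\alpha_1$ and
$\tp_r(h,\bar U)=\tp_r(h',\bar U')$. If $U\cup Z$ is a witness for
$X_{k+1}$ in $K[h]$, there is a set $U'\subseteq V_{h'}$ with
$\tp_{r-1}(h,\bar U,U)=\tp_{r-1}(h',\bar U',U')$. By induction $U'\cup Z$
is a witness in $K[h']$. The claim follows by symmetry.

Now let $\varphi(X_1,\dots,X_k)$ have quantifier depth $r$, and let
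$d=|T_{k,r}|$. For $\theta\in T_{k,r}$ let $v_\theta(h)$ be the number of
tuples $\bar U$ of type $\theta$ in $h$. By the claim, each such tuple is
completed to a solution of $\varphi$ in $K[h]$ by the same number
$m_\theta$ of tuples $\bar Z$, whatever $h$ is (put $m_\theta=0$ if
$\theta$ never occurs). Hence
$\#\varphi(K[h])=\sum_\theta m_\theta\,v_\theta(h)$.
\qed
\end{proof}

\begin{lemma}\label{lm_pump}
For all formulas $\varphi_1,\varphi_2$ over $(\Sigma,\Gamma)$ there is a
number $d$ with the following property. If a grammar over
$(\Sigma,\Gamma)$ with $n$ nonterminals generates a graph $g$ with
$\#\varphi_1(g)\neq\#\varphi_2(g)$, then it generates such a graph by a
derivation tree of height at most $dn$.
\end{lemma}
\begin{proof}
Let $f=\#\varphi_1-\#\varphi_2$. Apply Lemma~\ref{lm_lin} to both formulas
and concatenate the two vectors. This gives $v(h)\in\nat^d$ such that, for
every context $K$, $f(K[h])$ is a linear function of $v(h)$.

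Among the derivation trees of generated graphs with $f\neq0$, let $t$ have
the fewest nodes. Suppose that a path of $t$ has more than $dn$ nodes. Then
$d+1$ of them rewrite the same nonterminal. Let $t_0,\dots,t_d$ be the
subtrees at these nodes, from the bottom up, and let $h_0,\dots,h_d$ be
their graphs. The vectors $v(h_0),\dots,v(h_d)$ are linearly dependent, so
for some $j\geq0$ there are rationals $q_i$ with
$v(h_j)=\sum_{i<j}q_i\,v(h_i)$.

Cutting $t_j$ out of $t$ leaves a context $K$ such that $t$ derives
$K[h_j]$. For $i<j$, replacing $t_j$ by $t_i$ gives a smaller derivation
tree, which derives $K[h_i]$. Thus $f(K[h_i])=0$, and by linearity
\[
f(K[h_j])=\sum_{i<j}q_i\,f(K[h_i])=0.
\]
This contradicts the choice of $t$.
\qed
\end{proof}

Two transducers \emph{agree} on $g$ if both are undefined on $g$, or both
are defined and have the same output.

\begin{theorem}\label{theo_main}
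Given deterministic MSO graph transducers $M_1,M_2$, both graph-to-string
or both graph-to-tree, and an NR set $D$, one can decide whether $M_1$ and
$M_2$ agree on all graphs in $D$.
\end{theorem}
\begin{proof}
By enlarging alphabets, assume that both transducers have the input
alphabets $(\Sigma,\Gamma)$ of the grammar for $D$, and that on $D$ they
produce strings (trees) over the same $\Delta$. Let $B$ consist of the
formulas $\beta_a(X)$ of Lemma~\ref{lm_code} and the formula
$X\subseteq X$. Then, for $g\in D$,
\[
M_1\text{ and }M_2\text{ agree on }g\quad\text{iff}\quad
\#\beta^{M_1}(g)=\#\beta^{M_2}(g)\text{ for all }\beta\in B.
\]
This follows from Lemma~\ref{lm_back}. If neither output is defined, all
the numbers are $0$. If just one is defined, $X\subseteq X$ gives a
positive number on one side and $0$ on the other. If both are defined,
Lemma~\ref{lm_code} applies.

Let $d$ be the largest of the numbers that Lemma~\ref{lm_pump} gives for
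the pairs $\beta^{M_1},\beta^{M_2}$ with $\beta\in B$, and let the grammar
have $n$ nonterminals. If $M_1$ and $M_2$ disagree on some graph in $D$,
then they disagree on one with a derivation tree of height at most $dn$.
There are finitely many such trees. List them, and run both transducers on
their graphs.
\qed
\end{proof}

\subsubsection*{Tree Transductions}

The number $d$ in the last proof depends on the transducers and the
alphabets, but not on the productions of the grammar. For trees as inputs
this gives the following bound.

\begin{corollary}
For deterministic MSO tree-to-tree (or tree-to-string) transducers
$M_1,M_2$ there is a number $d$ such that, for every nondeterministic tree
automaton with $n$ states over their input alphabet, they agree on all
accepted trees if they agree on those of height at most $d(n+1)$. In
particular, their equivalence is decidable.
\end{corollary}
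\begin{proof}
Allow node labels to bear one of the marks $0,\dots,\ell$, where $\ell$ is
the maximal rank of an input symbol. These alphabets do not depend on the
automaton. Take the states as nonterminals; state $p$ will derive the trees
accepted from $p$, with the root marked $0$. For a transition
$p\to\sigma(p_1,\dots,p_k)$, the right-hand side of the production changes
the mark in $p_i$ to $i$, forms the union of these $k$ graphs and a new
$\sigma$-labeled node marked $0$, adds an $i$-edge from mark $0$ to mark
$i$ for $1\leq i\leq k$, and erases the marks $1,\dots,k$. A new start
nonterminal erases the mark $0$ from the trees of the initial states. This
grammar has $n+1$ nonterminals and generates the accepted trees, and no
tree is higher than its derivation tree. Now use the bound in the proof of
Theorem~\ref{theo_main}. For the last statement take the automaton that
accepts all trees.
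\qed
\end{proof}

The applications in~\cite{engman06} to two-way transducers, attributed and
macro tree transducers, and XML queries follow from
Theorem~\ref{theo_main} as they do there. We claim no gain in efficiency,
since $d$ is a tower of exponentials in the quantifier depth. Note also
that Lemma~\ref{lm_back} needs each output node to be one of boundedly many
copies of an input node. The proof therefore does not cover the
unrestricted top-down tree-to-string transducers of~\cite{smk18}, nor the
polyregular functions, whose equivalence problem is stated as open
in~\cite{bfs26}.

\begin{thebibliography}{YBLS26}

\bibitem[BFS26]{bfs26}
M.~Boja\'nczyk, G.~Fabia\'nski, and R.~Stefa\'nski.
Polyregular equivalence is undecidable in higher-order types.
arXiv:2604.11935, 2026.

\bibitem[Boj]{boj}
M.~Boja\'nczyk.
\emph{Transducers}. Lecture notes, University of Warsaw
(cited from memory).

\bibitem[BPS18]{bps18}
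A.~Boiret, R.~Pi\'orkowski, and J.~Schmude.
Reducing transducer equivalence to register automata problems solved by
``Hilbert Method''.
In \emph{Proc.\ FSTTCS}, 2018. arXiv:1806.04361.

\bibitem[CE12]{coueng12}
B.~Courcelle and J.~Engelfriet.
\emph{Graph Structure and Monadic Second-Order Logic}.
Cambridge University Press, 2012.

\bibitem[CER93]{cer93}
B.~Courcelle, J.~Engelfriet, and G.~Rozenberg.
Handle-rewriting hypergraph grammars.
\emph{J.\ Comput.\ Syst.\ Sci.}, 46:218--270, 1993.

\bibitem[EM06]{engman06}
J.~Engelfriet and S.~Maneth.
The equivalence problem for deterministic MSO tree transducers is
decidable.
\emph{Inform.\ Process.\ Lett.}, 100:206--212, 2006. arXiv:cs/0506014.

\bibitem[Eng97]{eng97}
J.~Engelfriet.
Context-free graph grammars.
In \emph{Handbook of Formal Languages}, volume~3. Springer, 1997.

\bibitem[GKM08]{gkm08}
B.~Godlin, T.~Kotek, and J.~A. Makowsky.
Evaluations of graph polynomials.
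In \emph{Proc.\ WG}, LNCS 5344. Springer, 2008.

\bibitem[GLN26]{gln26}
P.~Gallot, N.~Lhote, and L.~T.~D. Nguy\~{\^e}n.
The structure of polynomial growth for tree automata/transducers and MSO
set queries.
\emph{TheoretiCS}, article~20, 2026. arXiv:2501.10270.

\bibitem[Gur82]{gur82}
E.~M. Gurari.
The equivalence problem for deterministic two-way sequential transducers
is decidable.
\emph{SIAM J.\ Comput.}, 11:448--452, 1982.

\bibitem[KM14]{kotmak14}
T.~Kotek and J.~A. Makowsky.
Connection matrices and the definability of graph parameters.
\emph{Log.\ Methods Comput.\ Sci.}, 10(4), 2014. arXiv:1308.3654.

\bibitem[Sch61]{sch61}
M.~P. Sch\"utzenberger.
On the definition of a family of automata.
\emph{Inform.\ and Control}, 4:245--270, 1961.

\bibitem[Sei90]{sei90}
H.~Seidl.
Deciding equivalence of finite tree automata.
\emph{SIAM J.\ Comput.}, 19:424--437, 1990.

\bibitem[SMK18]{smk18}
H.~Seidl, S.~Maneth, and G.~Kemper.
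Equivalence of deterministic top-down tree-to-string transducers is
decidable.
\emph{J.\ ACM}, 65(4), 2018. arXiv:1503.09163.

\bibitem[YBLS26]{ybls26}
O.~Yaghoubi, M.~Boja\'nczyk, A.~Lopez, and R.~Stefa\'nski.
Regularity as seen by Alice and Bob.
arXiv:2607.13782, 2026.

\end{thebibliography}
\end{document}
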